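\documentclass[12pt,draftclsnofoot,onecolumn,letterpaper]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbI}{\mathbb{I}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\Pc}{P_{\mathrm{c}}}
\newcommand{\Pd}{P_{\mathrm{d}}}
\newcommand{\eqdef}{\triangleq}

\title{A Short Proof of the Rate and Detection-Error Exponent Tradeoff
for Joint Communication and Sensing}
\author{Claude}
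\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the theorem of Chang, Wang, Erdo\u{g}an, and Bloch that determines
the tradeoff between communication rate and detection-error exponent for
mono-static open-loop sensing of a fixed channel state. We give a short proof
that invokes no coding theorem and no hypothesis-testing theorem.
Achievability follows from Markov's inequality and the law of large numbers.
The converse inspects a single codeword and derives both the rate bound and
the exponent bound from one consequence of Chebyshev's inequality. For the
exponent, we tilt the two hypotheses until the given estimator is undecided,
which removes the need to analyze the optimal Chernoff parameter. The proof
covers any finite number of states and arbitrary zeros in the channel
matrices. As a separate result, we shorten the proof of the same authors'
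bi-static inner bound by modifying their state estimator.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In joint communication and sensing, one waveform must both carry a message and
probe the environment. When the environment changes slowly, it may be modeled
by a channel state that stays fixed over a codeword, and sensing accuracy by
the exponent of the probability of misidentifying that state. The main theorem
of Chang, Wang, Erdo\u{g}an, and Bloch~\cite[Theorem~3]{CWEB} gives the exact
region of achievable rates and exponents when the transmitter performs the
sensing and does not adapt its input. Two-state versions appear in the works of
Joudeh and Willems~\cite{JW}, Wu and Joudeh~\cite{WJ}, and Seo and
Lim~\cite{SL}.

The proof in~\cite{CWEB} has three components. Codes come from the universal
constant composition coding theorem~\cite[Theorem~10.2]{CK}, which rests on the
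packing lemma. Both bounds on the exponent are adapted, without proof, from a
theorem on controlled sensing~\cite[Theorem~1]{NAV}, which assumes that all
hypotheses have the same support. The rate is bounded by extracting a constant
composition subcode, a reduction also found in~\cite{WJ}, and then applying
Fano's inequality and single-letterization. The closest treatment that proves
the sensing bounds directly is~\cite{WJ}. It covers two states, positive
sensing matrices, and a communication channel that does not depend on the
state. Following Shannon, Gallager, and Berlekamp~\cite{SGB}, it differentiates
a cumulant generating function twice, finds the tradeoff between the two kinds
of detection errors, and then specializes to their maximum. A recent quantum
extension~\cite{KM} again combines a subcode, Fano's inequality, and a separate
hypothesis-testing converse.

The purpose of this paper is to show that much less is needed. Specifically,
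1)~we prove the whole converse of~\cite[Theorem~3]{CWEB} by applying one
elementary inequality to one codeword, with no subcode, Fano inequality,
single-letterization, derivative, or optimality condition; 2)~we prove its
achievability with independent and identically distributed (i.i.d.) codewords
and one expurgation, with no packing lemma, typical sets, or estimates of type
classes; 3)~independently, we prove the bi-static inner
bound~\cite[Theorem~8]{CWEB} without the doubly exponential covering argument
on which its original proof relies.

Most of our tools are classical. Threshold decoding is due to
Feinstein~\cite{Feinstein} and Shannon~\cite{Shannon}, and its use on compound
channels goes back to~\cite{BBT}. Discarding random codewords that violate a
constraint is standard; see~\cite[Lemma~4.1]{KM} and the almost constant
composition codes of~\cite{WJ} for the present context. Our
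Lemma~\ref{lem:change} is the Chebyshev argument of
Wolfowitz~\cite{Wolfowitz} and of~\cite{SGB}, and the tilted distributions are
those of~\cite{Chernoff,SGB}. Comparing individual codewords with a mixture of
product distributions indexed by types is an idea from~\cite{Hayashi,TT}. The
step that we have not seen elsewhere is to select the tilt from the estimator,
so that the lower bounds on \emph{both} detection errors hold at once and may
simply be averaged.

Sections~\ref{sec:notation} and~\ref{sec:models} set up the notation and the
models. Section~\ref{sec:results} states the results, and
Section~\ref{sec:proofs} proves them. The proof of the main theorem consists of
Sections~\ref{sec:ach} and~\ref{sec:conv}.

\section{Notation}
\label{sec:notation}

All alphabets are finite and logarithms are natural. We write $\calP_\calX$ for
the set of distributions on $\calX$, $\hat p_\bfx$ for the type of
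$\bfx\in\calX^n$, and $\calP_\calX^n$ for the set of such types, so that
$|\calP_\calX^n|\le(n+1)^{|\calX|}$. An input distribution $P$ and a channel
$W$ induce the joint distribution $P\times W$, the output distribution
$P\circ W$, and the mutual information
\[
\bbI(P,W)=\sum_xP(x)\,\bbD\big(W(\cdot|x)\,\Vert\,P\circ W\big),
\]
where $\bbD$ is the relative entropy. We set
$W(\bfy|\bfx)\eqdef\prod_iW(y_i|x_i)$, $[1;M]\eqdef\{1,\dots,M\}$, and
$|a|^+\eqdef\max(a,0)$. Our conventions are $0\cdot\infty=0$, $0^0=0$, and
$\inf\emptyset=\infty$.

\section{Joint communication and sensing models}
\label{sec:models}

\subsection{Mono-Static Model}
A memoryless channel $W_{YZ|XS}$ is governed by an unknown state $s\in\calS$,
with $|\calS|\ge2$, which is the same in all $n$ channel uses. We abbreviate
its marginals as $W_s\eqdef W_{Y|X,s}$ and $V_s\eqdef W_{Z|X,s}$. An open-loop
code consists of an encoder $f:[1;M]\to\calX^n$, a decoder
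$h:\calY^n\to[1;M]$, and a state estimator $g:\calX^n\times\calZ^n\to\calS$.

\subsection{Bi-Static Model}
Here the receiver estimates the state without knowing the codeword. The encoder
and decoder are as above, the estimator is a function $g:\calY^n\to\calS$, and
we set $V_s\eqdef W_s$.

\subsection{Performance Evaluation Metrics}
Let $\bbP_{w,s}$ denote probability when message $w$ is sent in state $s$. In
both models, the communication-error and detection-error probabilities are
\[
\Pc\eqdef\max_{w,s}\bbP_{w,s}(h\ne w),\qquad
\Pd\eqdef\max_{w,s}\bbP_{w,s}(g\ne s).
\]

\begin{definition}[Achievability]
A pair $(R,E)\in\bbR_+^2$ is achievable if, for every $\epsilon>0$, there are
codes of arbitrarily large length $n$ with $\Pc\le\epsilon$,
$\Pd\le e^{-n(E-\epsilon)}$, and $M\ge e^{n(R-\epsilon)}$. The closure of the
set of achievable pairs is denoted by $\mathbf{C}^{(m)}_{\mathrm{open}}$ in the
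mono-static model and by $\mathbf{C}^{(b)}$ in the bi-static model.
\end{definition}

The codes constructed below exist for all large $n$, so the results are
unchanged if one requires this in the definition.

\section{Main results}
\label{sec:results}

\subsection{Mono-Static Model}
For $s\ne s'$, $\ell\in[0,1]$, and $P\in\calP_\calX$, define
\begin{align*}
c_{s,s'}(\ell,x)&\eqdef-\log\sum_zV_s(z|x)^\ell V_{s'}(z|x)^{1-\ell}
\in[0,\infty],\\
\phi(P)&\eqdef\min_{s\ne s'}\max_{\ell\in[0,1]}\sum_xP(x)\,c_{s,s'}(\ell,x).
\end{align*}
The convention $0^0=0$ makes $c_{s,s'}$ continuous in $\ell$ and does not alter
the supremum over $\ell$. The last sum is lower semicontinuous in $P$, and
hence so is $\phi$.

\begin{theorem}[{\cite[Theorem~3]{CWEB}}]
\label{thm:mono}
The region $\mathbf{C}^{(m)}_{\mathrm{open}}$ is the closure of
\[
\calR\eqdef\bigcup_{P\in\calP_\calX}
\left\{\begin{array}{l}(R,E)\in\bbR_+^2:\\
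R\le\min_s\bbI(P,W_s)\\
E\le\phi(P)\end{array}\right\}.
\]
\end{theorem}
\begin{proof}
Section~\ref{sec:ach} proves achievability and Section~\ref{sec:conv} proves
the converse.
\end{proof}

\begin{remark}
If all $c_{s,s'}$ are finite, they are bounded, so $\phi$ is continuous and
$\calR$ is compact. Then $\mathbf{C}^{(m)}_{\mathrm{open}}=\calR$, as written
in~\cite{CWEB}. Otherwise, some input separates two states without error, and
the closure cannot be omitted in general. For example, let $\calS=\{0,1\}$. Let
the inputs $0$ and $1$ give $Y=X$ and $Z=0$, and let a third input give a
uniform bit $Y$ and $Z=s$. Sending the third input once per codeword achieves
$(\log2,E)$ for every $E$, whereas the only point of $\calR$ with rate $\log2$
is $(\log2,0)$.
\end{remark}

\subsection{Bi-Static Model}
For distributions $J,J'$ on $\calX\times\calY$, write $J'\sim J$ if both
marginals agree. Let $\bbI(J)$ be the mutual information under $J$, and let
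$d_s(J)\eqdef-\sum_{x,y}J(x,y)\log W_s(y|x)$, which is lower semicontinuous.
Given $R$, set
\begin{align*}
\beta_s(J)&\eqdef\inf\{d_s(J''):J''\sim J,\ \bbI(J'')<R\},\\
\theta_s(J)&\eqdef\min(\beta_s(J),d_s(J)),\\
\iota_s(J)&\eqdef\inf\{\bbI(J'):J'\sim J,\ d_{s'}(J')\le\theta_s(J)
\text{ for some }s'\ne s\},\\
\rho(P,R)&\eqdef\min_s\inf_{J:J_X=P}
\big(\bbD(J\Vert P\times W_s)+|\iota_s(J)-R|^+\big).
\end{align*}
Since $d_s(P\times\widehat P)=\bbD(\widehat P\Vert W_s|P)
+\mathbb{H}(\widehat P|P)$, the function $\rho$ is the exponent
$\rho_{\mathrm{joint}}$ of~\cite{CWEB}.

\begin{theorem}[{\cite[Theorem~8]{CWEB}}]
\label{thm:bi}
For every $P\in\calP_\calX$, the region $\mathbf{C}^{(b)}$ contains all
$(R,E)\in\bbR_+^2$ with $R\le\min_s\bbI(P,W_s)$ and
$E\le\min(\rho(P,R),\phi(P))$.
\end{theorem}
\begin{proof}
This is proved in Section~\ref{sec:bi}.
\end{proof}

In~\cite{CWEB}, the quantity $\beta_s$ arises from showing that, except with
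doubly exponentially small probability, the codebook realizes every admissible
joint type of mutual information below $R$. However, $\beta_s$ depends only on
the marginals, which the receiver knows, so we build it into the estimator
instead. Related simplified detectors for low and high rates were proposed by
Weinberger and Merhav~\cite{WM}.

\section{Detailed Proofs}
\label{sec:proofs}

\subsection{Achievability Proof of Theorem~\ref{thm:mono}}
\label{sec:ach}

Fix $P$, a pair $(R,E)$ with $R\le\min_s\bbI(P,W_s)$ and $E\le\phi(P)$, and
$\delta>0$. Draw $N\eqdef\lceil e^{n(R-2\delta)}\rceil$ independent codewords
$\bfX_1,\dots,\bfX_N$ from $P^{\otimes n}$.

\paragraph{State Estimation}
Let $g$ be a maximum likelihood estimator. For $a,b\ge0$ and $\ell\in[0,1]$ we
have $a\mathbf{1}\{b\ge a\}\le a^\ell b^{1-\ell}$. Hence, when any $\bfx$ is
sent in state $s$, the probability that $g$ errs is at most
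\begin{equation}
\label{eq:chernoff}
\sum_{s'\ne s}\bbP\big(V_{s'}(Z^n|\bfx)\ge V_s(Z^n|\bfx)\big)
\le\sum_{s'\ne s}\min_\ell\prod_{i=1}^ne^{-c_{s,s'}(\ell,x_i)}
\le|\calS|e^{-n\phi(\hat p_\bfx)}.
\end{equation}
By the law of large numbers and the lower semicontinuity of $\phi$,
\begin{equation}
\label{eq:goodtype}
\bbP\big(\phi(\hat p_{\bfX_1})<E-\delta\big)\to0.
\end{equation}

\paragraph{Message Decoding}
Say that $\bfx$ \emph{matches} $\bfy$ if
\[
W_s(\bfy|\bfx)>e^{n(R-\delta)}(P\circ W_s)^{\otimes n}(\bfy)
\quad\text{for some }s\in\calS.
\]
The decoder outputs the index of a matching codeword if there is one, and $1$
otherwise. For the true state $s$ and the transmitted codeword $\bfX_w$, the
logarithm of $W_s(Y^n|\bfX_w)/(P\circ W_s)^{\otimes n}(Y^n)$ is a sum of $n$
i.i.d.\ terms of mean $\bbI(P,W_s)\ge R$. Thus $\bfX_w$ matches $Y^n$ with
probability tending to one. Any other codeword $\bfX_k$ is independent of
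$Y^n$, and
$\mathbb{E}[W_{s'}(\bfy|\bfX_k)]=(P\circ W_{s'})^{\otimes n}(\bfy)$ for all
$s'$ and $\bfy$. By Markov's inequality, applied for each fixed $\bfy$, the
probability that some other codeword matches is at most
\begin{equation}
\label{eq:false}
(N-1)|\calS|e^{-n(R-\delta)}\le|\calS|e^{-n\delta}\to0.
\end{equation}

\paragraph{Expurgation}
Given the codebook, let
\[
\xi_w\eqdef\mathbf{1}\{\phi(\hat p_{\bfX_w})<E-\delta\}
+\sum_s\bbP_{w,s}(h\ne w).
\]
By~\eqref{eq:goodtype} and the decoding analysis,
$\eta_n\eqdef\mathbb{E}[\frac1N\sum_w\xi_w]\to0$. Choose a codebook for which
this average is at most $\eta_n$. Keep the $\lceil N/2\rceil$ messages with the
smallest $\xi_w$, and reassign the other decoder outputs arbitrarily. Every
retained message has $\xi_w\le2\eta_n$, so its indicator vanishes once
$2\eta_n<1$. By~\eqref{eq:chernoff}, the resulting code satisfies
\[
M\ge\tfrac12e^{n(R-2\delta)},\qquad\Pc\le2\eta_n,\qquad
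\Pd\le|\calS|e^{-n(E-\delta)}.
\]
Since $\delta$ is arbitrary, $(R,E)$ is achievable.\hfill$\square$

\subsection{Converse Proof of Theorem~\ref{thm:mono}}
\label{sec:conv}

Let $\mu$ be the smallest nonzero entry of the matrices $W_s$ and $V_s$,
$s\in\calS$, and set
\[
b_n\eqdef\log(n/\mu),\qquad\Delta_n\eqdef2b_n\sqrt n+\log4=o(n).
\]

\begin{lemma}
\label{lem:change}
Let $p\ll q$ be products of $n$ distributions, whose factors have all their
nonzero values at least $\mu/n$. If $p(A)\ge\frac12$, then
$-\log q(A)\le\bbD(p\Vert q)+\Delta_n$.
\end{lemma}
\begin{proof}
Under $p$, the variable $L\eqdef\log(p/q)$ has mean $\bbD(p\Vert q)$. It is a
sum of $n$ independent terms in $[-b_n,b_n]$, so its variance is at most
$nb_n^2$. With $t\eqdef\bbD(p\Vert q)+2b_n\sqrt n$, Chebyshev's inequality
gives $p(L>t)\le\frac14$. Therefore
$q(A)\ge e^{-t}p(A\cap\{L\le t\})\ge\frac14e^{-t}$.
\end{proof}

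\paragraph{Choice of a Codeword}
Consider any code with $\Pc\le\frac12$. The measure
\[
\nu\eqdef\sum_{s\in\calS}\sum_{P'\in\calP_\calX^n}(P'\circ W_s)^{\otimes n}
\]
has total mass at most $K_n\eqdef|\calS|(n+1)^{|\calX|}$. The decoding sets are
disjoint, so some message $w$ satisfies $\nu(h^{-1}(w))\le K_n/M$. Let
$\bfx\eqdef f(w)$ and $P\eqdef\hat p_\bfx$. No other codeword will be used.

\paragraph{Rate Analysis}
For each $s$, apply Lemma~\ref{lem:change} to $p=W_s(\cdot|\bfx)$,
$q=(P\circ W_s)^{\otimes n}$, and $A=h^{-1}(w)$. Its hypotheses hold because
$\Pc\le\frac12$ and $P(x)\ge1/n$ for every letter $x$ of $\bfx$. Since
$q\le\nu$ and $\bbD(p\Vert q)=n\bbI(P,W_s)$, we obtain
\begin{equation}
\label{eq:rate}
\log M\le n\min_s\bbI(P,W_s)+\Delta_n+\log K_n.
\end{equation}

\paragraph{Detection-Error Exponent Analysis}
We show that
\begin{equation}
\label{eq:exponent}
-\log\Pd\le n\phi(P)+\Delta_n.
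\end{equation}
We may assume that $\phi(P)<\infty$. Let $(s,s')$ attain the minimum in
$\phi(P)$, and put
\[
q_1\eqdef V_s(\cdot|\bfx),\qquad q_0\eqdef V_{s'}(\cdot|\bfx),\qquad
B\eqdef\{\bfz:g(\bfx,\bfz)=s\}.
\]
Both $q_1(B^c)$ and $q_0(B)$ are at most $\Pd$. For $\ell\in[0,1]$, let
\begin{equation}
\label{eq:tilt}
p_\ell\eqdef e^{C(\ell)}q_1^\ell q_0^{1-\ell},\qquad
C(\ell)\eqdef\sum_{i=1}^nc_{s,s'}(\ell,x_i)\le n\phi(P).
\end{equation}
This is a product distribution on the common support of $q_0$ and $q_1$, and it
depends continuously on $\ell$. The nonzero values of its factors are at least
$\mu$, because $c_{s,s'}\ge0$.

Take the smallest $\ell\in[0,1]$ with $p_\ell(B)\ge\frac12$, or $\ell=1$ if
there is none. If $\ell<1$, then $p_\ell(B)\ge\frac12$. If $\ell>0$, then
$p_\ell(B^c)\ge\frac12$ by continuity. Lemma~\ref{lem:change} thus yields
\begin{align*}
-\log\Pd&\le\bbD(p_\ell\Vert q_1)+\Delta_n\quad\text{if }\ell>0,\\
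-\log\Pd&\le\bbD(p_\ell\Vert q_0)+\Delta_n\quad\text{if }\ell<1.
\end{align*}
Average these bounds with weights $\ell$ and $1-\ell$, so that an unavailable
bound receives weight zero. This gives~\eqref{eq:exponent}, since
by~\eqref{eq:tilt}
\[
\ell\,\bbD(p_\ell\Vert q_1)+(1-\ell)\,\bbD(p_\ell\Vert q_0)
=\mathbb{E}_{p_\ell}\Big[\log\frac{p_\ell}{q_1^\ell q_0^{1-\ell}}\Big]
=C(\ell)\le n\phi(P).
\]

Finally, let $(R,E)$ be achievable and $0<\epsilon\le\frac12$. Take a
corresponding code so long that $\Delta_n+\log K_n\le n\epsilon$. The
bounds~\eqref{eq:rate} and~\eqref{eq:exponent} involve the same $P$, so
$(|R-2\epsilon|^+,|E-2\epsilon|^+)\in\calR$. Hence $(R,E)$ lies in the closure
of $\calR$, which completes the proof of
Theorem~\ref{thm:mono}.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:bi}}
\label{sec:bi}

Fix $\delta>0$ and types $P_n\to P$. Draw $N=\lceil e^{n(R-2\delta)}\rceil$
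codewords independently and uniformly from the type class of $P_n$. Let
$\hat J_k$ be the joint type of $(\bfX_k,Y^n)$. We use the following standard
counting facts~\cite[Chapter~2]{CK}. There are polynomially many joint types,
and the law of each codeword is at most $(n+1)^{|\calX|}P_n^{\otimes n}$. When
$w$ is sent in state $s$ and $k\ne w$,
\begin{equation}
\label{eq:types}
\begin{split}
\bbP(\hat J_w=J)&\le e^{-n\bbD(J\Vert P_n\times W_s)},\\
\bbP(\hat J_k=J'\mid\bfX_w,Y^n)&\le(n+1)^{|\calX|}e^{-n\bbI(J')}.
\end{split}
\end{equation}

\paragraph{Communication-Error Analysis}
Use the decoder of Section~\ref{sec:ach} with $P_n$ in place of $P$. The
bound~\eqref{eq:false} is multiplied by $(n+1)^{|\calX|}$ and still vanishes.
Given the transmitted codeword, its log-likelihood ratio has mean
$n\bbI(P_n,W_s)\ge nR-o(n)$ and, as in Lemma~\ref{lem:change}, variance at most
$nb_n^2$. It therefore matches with probability tending to one.

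\paragraph{Detection-Error Analysis}
Let $g$ output a state $s$ that minimizes $\min_k\theta_s(\hat J_k)$. Suppose
that $w$ is sent in state $s$, so that $\theta_s(\hat J_w)<\infty$ almost
surely. An error requires $\theta_{s'}(\hat J_k)\le\theta_s(\hat J_w)$ for some
$k$ and some $s'\ne s$. Since $\hat J_k\sim\hat J_w$, one of three events then
occurs.
\begin{enumerate}
\item $d_{s'}(\hat J_w)\le d_s(\hat J_w)$. By~\eqref{eq:chernoff}, this has
probability at most $|\calS|e^{-n\phi(P_n)}$.
\item $d_{s'}(\hat J_k)\le\theta_s(\hat J_w)$ for some $k\ne w$. This forces
$\bbI(\hat J_k)\ge\iota_s(\hat J_w)$.
\item $\beta_{s'}(\hat J_w)\le\theta_s(\hat J_w)$. A limit point $J'$ of a
minimizing sequence for $\beta_{s'}(\hat J_w)$ satisfies $J'\sim\hat J_w$,
$\bbI(J')\le R$, and $d_{s'}(J')\le\theta_s(\hat J_w)$. This forces
$\iota_s(\hat J_w)\le R$.
\end{enumerate}
Given $(\bfX_w,Y^n)$, the union of the last two events has probability at most
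$e^{-n|\iota_s(\hat J_w)-R|^++O(\log n)}$. This is trivial if
$\iota_s(\hat J_w)\le R$. Otherwise the third event is impossible, and we
sum~\eqref{eq:types} over the at most $e^{nR}$ indices $k\ne w$ and the joint
types $J'$ with $\bbI(J')\ge\iota_s(\hat J_w)$. Averaging over $\hat J_w$
with~\eqref{eq:types} gives
\begin{equation}
\label{eq:bibound}
\mathbb{E}\big[\bbP_{w,s}(g\ne s)\big]
\le e^{-n\min(\phi(P_n),\,\rho(P_n,R))+O(\log n)}.
\end{equation}

\paragraph{Passage to the Limit}
We claim that $r\eqdef\liminf_n\rho(P_n,R)\ge\rho(P,R)$. Assume that
$r<\infty$. Along a subsequence, there are fixed $s\ne s'$ and distributions
$J_n\to J$ and $J_n'\to J'$ with input marginal $P_n$ such that
\[
J_n'\sim J_n,\qquad d_{s'}(J_n')\le\theta_s(J_n),\qquad
\bbD(J_n\Vert P_n\times W_s)+|\bbI(J_n')-R|^+\to r.
\]
For large $n$, $J_n$ is supported on $\Gamma\eqdef\{(x,y):W_s(y|x)>0\}$, and so
is $J$. On distributions supported on $\Gamma$, both $d_s$ and
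$J\mapsto\bbD(J\Vert J_X\times W_s)$ are continuous.

Take any $J''\sim J$ with $\bbI(J'')<R$ and $d_s(J'')<\infty$, and fix $t<1$
close to $1$. For large $n$ we have $J_n\ge tJ$, so $J_n+t(J''-J)$ is a
distribution on $\Gamma$ with the marginals of $J_n$. It tends to
$(1-t)J+tJ''$, so its mutual information is eventually below $R$. Hence
\[
\limsup_n\beta_s(J_n)\le(1-t)d_s(J)+t\,d_s(J'').
\]
Letting $t\to1$ and taking the infimum over $J''$ gives
$\limsup_n\beta_s(J_n)\le\beta_s(J)$. It follows that
$d_{s'}(J')\le\theta_s(J)$. Since $J'\sim J$, we get $\iota_s(J)\le\bbI(J')$,
and therefore $\rho(P,R)\le r$.

\paragraph{Expurgation}
By the claim and the lower semicontinuity of $\phi$, the right-hand side
of~\eqref{eq:bibound} is at most $e^{-n(E-\delta)}$ for large $n$. Expurgate as
in Section~\ref{sec:ach} with
\[
\xi_w\eqdef\sum_s\big(\bbP_{w,s}(h\ne w)
+e^{n(E-2\delta)}\bbP_{w,s}(g\ne s)\big),
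\]
whose expectation vanishes, and leave the function $g:\calY^n\to\calS$
unchanged. The resulting codes have $M\ge\frac12e^{n(R-2\delta)}$, $\Pc\to0$,
and $\Pd\le e^{-n(E-2\delta)}$ for large $n$. Since $\delta$ is arbitrary,
$(R,E)$ is achievable.\hfill$\square$

\begin{thebibliography}{99}
\bibitem{CWEB} M.-C. Chang, S.-Y. Wang, T. Erdo\u{g}an, and M. R. Bloch,
``Rate and detection-error exponent tradeoff for joint communication and
sensing of fixed channel states,'' arXiv:2210.07963, 2022.

\bibitem{JW} H. Joudeh and F. M. J. Willems, ``Joint communication and binary
state detection,'' \emph{IEEE J. Sel. Areas Inf. Theory}, vol.~3, 2022.

\bibitem{WJ} H. Wu and H. Joudeh, ``Joint communication and channel
discrimination,'' arXiv:2208.07450, 2022.

\bibitem{SL} D. Seo and S. H. Lim, ``Integrated communication and binary state
detection under unequal error constraints,'' arXiv:2501.18911, 2025.

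\bibitem{CK} I. Csisz\'ar and J. K\"orner, \emph{Information Theory: Coding
Theorems for Discrete Memoryless Systems}, 2nd ed. Cambridge University Press,
2011.

\bibitem{NAV} S. Nitinawarat, G. K. Atia, and V. V. Veeravalli, ``Controlled
sensing for multihypothesis testing,'' \emph{IEEE Trans. Autom. Control},
vol.~58, 2013.

\bibitem{SGB} C. E. Shannon, R. G. Gallager, and E. R. Berlekamp, ``Lower
bounds to error probability for coding on discrete memoryless channels. I,''
\emph{Inf. Control}, vol.~10, 1967.

\bibitem{KM} S. Khabbazi Oskouei and S. Mancini, ``Joint classical
communication and quantum channel sensing,'' arXiv:2612.36380, 2026.

\bibitem{Feinstein} A. Feinstein, ``A new basic theorem of information
theory,'' \emph{Trans. IRE Prof. Group Inf. Theory}, vol.~4, 1954.

\bibitem{Shannon} C. E. Shannon, ``Certain results in coding theory for noisy
channels,'' \emph{Inf. Control}, vol.~1, 1957.

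\bibitem{BBT} D. Blackwell, L. Breiman, and A. J. Thomasian, ``The capacity of
a class of channels,'' \emph{Ann. Math. Statist.}, vol.~30, 1959.

\bibitem{Wolfowitz} J. Wolfowitz, ``The coding of messages subject to chance
errors,'' \emph{Illinois J. Math.}, vol.~1, 1957.

\bibitem{Chernoff} H. Chernoff, ``A measure of asymptotic efficiency for tests
of a hypothesis based on the sum of observations,'' \emph{Ann. Math. Statist.},
vol.~23, 1952.

\bibitem{Hayashi} M. Hayashi, ``Information spectrum approach to second-order
coding rate in channel coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.

\bibitem{TT} M. Tomamichel and V. Y. F. Tan, ``A tight upper bound for the
third-order asymptotics for most discrete memoryless channels,'' \emph{IEEE
Trans. Inf. Theory}, vol.~59, 2013.

\bibitem{WM} N. Weinberger and N. Merhav, ``Channel detection in coded
communication,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.
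\end{thebibliography}

\end{document}
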